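# Brownian Sheet Images and Bessel–Riesz Capacity: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Summary.** Khoshnevisan proved that the probability that Brownian sheet in $\mathbb R^d$ takes a given value on a compact set of times is comparable to the $(d/2)$-dimensional Bessel–Riesz capacity of that set. We give a short, self-contained proof. It adapts the reverse second moment method of Fitzsimmons and Salisbury, using the fact that conditioning on one value of the sheet is the same as conditioning on four half-planes in turn. For a suitable Martin kernel, the constants in the comparison are $1$ and $256$.

**A.M.S. Subject Classification.** Primary 60J45; Secondary 60G15, 60G60.

## §1. Introduction

Let $X$ and $Y$ be independent Brownian motions in $\mathbb R^d$. In his work on self-intersections [6, Chapter 16], Kahane was led to ask when the field $X(t_1)+Y(t_2)$ maps a given set of times onto a set of positive volume. Khoshnevisan [7] answered this, and his main theorem settles the harder question for Brownian sheet. We reprove that theorem here.

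We write $|\cdot|$ for the sup norm, $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$. Times are written $t=(t_1,t_2)$, the minimum $s\wedge t$ is taken coordinatewise, and
$$Q:=(0,\infty)^2,\qquad v(t):=t_1t_2 .$$
The **Brownian sheet** $B$ is the continuous centered Gaussian field on $[0,\infty)^2$ whose $d$ coordinates are independent, each with covariance $v(s\wedge t)$. If $\mathcal P(E)$ denotes the set of probability measures carried by a Borel set $E$, the **$\beta$-energy** and **$\beta$-capacity** are
$$\mathcal E_\beta(\sigma):=\iint |s-t|^{-\beta}\,\sigma(ds)\,\sigma(dt),\qquad \operatorname{Cap}_\beta(E):=\Big[\inf_{\sigma\in\mathcal P(E)}\mathcal E_\beta(\sigma)\Big]^{-1}.$$
The empty set has capacity zero.

**Theorem 1.1** (Khoshnevisan). *For every compact $E\subset[0,\infty)^2$,*
$$\mathbb P\big(\operatorname{Leb}_d(B(E))>0\big)>0\iff \operatorname{Cap}_{d/2}(E\cap Q)>0 .$$
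*If $d\ge2$, then $E\cap Q$ may be replaced by $E$.*

The statement in [7] has $E$ in place of $E\cap Q$ for all $d$. When $d=1$ the axes must be removed, since $B$ vanishes on $[1,2]\times\{0\}$, a set of positive $\frac12$-capacity.

The difficulty lies in the necessity of positive capacity. The proof in [7] uses two partial orders on the plane, each with its own filtration, path decomposition and prediction estimate. These are combined through maximal inequalities and continuity theorems for two-parameter martingales, followed by a weak limit of approximate hitting distributions. Khoshnevisan and Xiao [8] made the argument uniform over the partial orders and extended it to $N$ parameters. They use commuting filtrations, Cairoli's inequality and small-ball estimates for pinned sheets. Lee and Xiao [9] treat general target sets with the same framework.

Our proof needs no partial orders, multiparameter martingales, prediction estimates or weak limits. It rests on the inequality
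$$\Big\|\sum_t \mathbb E[f_t\mid B(t)]\Big\|_2\le 16\,\Big\|\sum_t f_t\Big\|_2\qquad(f_t\ge0),$$
which follows from Cauchy–Schwarz and one covariance identity. Fatou's lemma then shows that the law of a random solution of $B(t)=a$ has the required energy.

The strategy is borrowed. Fitzsimmons and Salisbury [3] produced measures of finite energy for products of independent Markov processes by conditioning successively on the past and future of each factor. Salisbury [11] gave a version for Markov chains. The closest model for our argument is the account of it by Lyons, Peres and Schramm [10, §3]. Lemma 4.1 is a case of an inequality of Burkholder, Davis and Gundy [2], and the use of a Martin kernel to obtain universal constants comes from Benjamini, Pemantle and Peres [1]. For related multiparameter potential theory, see [5] and [12].

What we add is the observation that the method applies to the sheet, although the sheet is not a product of independent Markov processes (Lemma 4.2), together with a short passage to continuous time (§5). We have not found this application in the literature. The covariance identity in Lemma 4.2 is a half-plane relative of [8, Lemma 5.1]. No result of the papers just cited is assumed below.

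Section 2 states the quantitative theorem and derives Theorem 1.1 from it. Section 3 proves the lower bound, and Sections 4 and 5 prove the upper bound. Section 6 returns to $N$ parameters and to Kahane's question. The only recurring constants are $c_1$ and $c_2$, defined in (2.1).

## §2. The Quantitative Result

For a nonempty compact set $E\subset Q$, put
$$c_1:=\min_{t\in E}\,(t_1\wedge t_2),\qquad c_2:=\max_{t\in E}|t|. \tag{2.1}$$

**Theorem 2.1.** *Let $E\subset Q$ be compact and nonempty, and let $M>0$. For all $a\in[-M,M]^d$,*
$$A_1\operatorname{Cap}_{d/2}(E)\le \mathbb P\big(a\in B(E)\big)\le A_2\operatorname{Cap}_{d/2}(E),$$
*where*
$$A_1=c_2^{-d/2}\exp\Big(-\frac{dM^2}{2c_1^2}\Big),\qquad A_2=256\,\Big(\frac2{c_1}\Big)^{d/2}.$$

It is easier to prove a more precise statement. For distinct $s,t\in Q$, let $p_t$ be the density of $B(t)$ and $p_{s,t}$ that of $(B(s),B(t))$. Define the **Martin kernel** and its energy by
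$$K(s,x;t,y):=\frac{p_{s,t}(x,y)}{p_s(x)\,p_t(y)},\qquad I_a(\sigma):=\iint K(s,a;t,a)\,\sigma(ds)\,\sigma(dt),$$
with $K:=\infty$ when $s=t$. Let $\mathcal C_a(E):=[\inf_{\sigma\in\mathcal P(E)}I_a(\sigma)]^{-1}$.

**Theorem 2.2.** *For every compact $E\subset Q$ and every $a\in\mathbb R^d$,*
$$\mathcal C_a(E)\le\mathbb P\big(a\in B(E)\big)\le256\,\mathcal C_a(E).$$

The next lemma shows that Theorem 2.2 implies Theorem 2.1.

**Lemma 2.3.** *The kernel $K$ is continuous on $\{s\ne t\}$. For distinct $s,t\in E$ and all $a,x,y\in\mathbb R^d$,*
$$K(s,x;t,y)\le c_2^{d/2}\,e^{\|y\|^2/(2c_1^2)}\,|s-t|^{-d/2}, \tag{2.2}$$
$$K(s,a;t,a)\ge (c_1/2)^{d/2}\,|s-t|^{-d/2}. \tag{2.3}$$

**Proof.** Set
$$\alpha:=\frac{v(s\wedge t)}{v(s)},\qquad \Delta:=1-\frac{v(s\wedge t)^2}{v(s)v(t)}=1-\prod_{i=1}^2\Big(1-\frac{|s_i-t_i|}{s_i\vee t_i}\Big).$$
Then $\Delta$ lies between the maximum and the sum of the two fractions $|s_i-t_i|/(s_i\vee t_i)$. Hence
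$$|s-t|/c_2\le\Delta\le2|s-t|/c_1 .$$
Given $B(s)=x$, the vector $B(t)$ is Gaussian with mean $\alpha x$ and covariance $v(t)\Delta$ times the identity. Therefore
$$K(s,x;t,y)=\Delta^{-d/2}\exp\bigg(\frac{\|y\|^2-\Delta^{-1}\|y-\alpha x\|^2}{2v(t)}\bigg).$$
This gives continuity and, since $v(t)\ge c_1^2$, also (2.2). When $x=y=a$ the exponent is nonnegative, because $(1-\alpha)^2\le1-\alpha\le\Delta$. This gives (2.3). ∎

**Remarks 2.4.** (i) Theorem 2.2 answers the question in [7, Remark 2.1.1(i)], which asks for a Martin-type kernel giving universal constants.

(ii) Theorem 2.1 is Theorem 2.1 of [7], after two corrections to the arXiv text. First, $c_1$ is defined there as $\inf_E|t|$, but it is used as a lower bound for both coordinates, as in (2.1). The example following Theorem 1.1, with $a\ne0$, shows that the latter reading is needed. Second, the factor $c_2^{-4d}$ in the printed $A_1$ should be $c_2^{-2d}$, which is what the proof of Lemma 3.1 there yields. Otherwise the lower bound can be made to exceed $1$ by shrinking $E$ and $M$ by a common factor. With these corrections, our $A_1$ is no smaller and our $A_2$ no larger than those of [7].

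**Proof of Theorem 1.1.** Let $E_n:=E\cap[1/n,\infty)^2$. By Fubini's theorem,
$$\mathbb E\big[\operatorname{Leb}_d(B(E_n))\big]=\int_{\mathbb R^d}\mathbb P\big(a\in B(E_n)\big)\,da ,$$
and by Theorem 2.1 this is positive exactly when $\operatorname{Cap}_{d/2}(E_n)>0$. The sets $B(E_n)$ exhaust $B(E)$, except possibly for the point $0$. Also, $E\cap Q$ has positive capacity exactly when some $E_n$ does, as one sees by restricting and normalizing a measure of finite energy. This proves the equivalence.

For the last assertion, it suffices to show that a probability measure $\sigma$ on a segment of an axis has infinite $1$-energy. Let $\ell$ be the length of the segment, and cut it into $m$ equal pieces. Cauchy–Schwarz gives $(\sigma\otimes\sigma)\{|s-t|\le\ell/m\}\ge1/m$. Summing over $m$, we get $\ell\,\mathcal E_1(\sigma)\ge\sum_m1/m=\infty$. ∎

It remains to prove Theorem 2.2. We fix $E$ and $a$ as in its statement.

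## §3. Proof of the Lower Bound

This half is the usual second moment argument. Take $\sigma\in\mathcal P(E)$ with $I_a(\sigma)<\infty$. Then $\sigma\otimes\sigma$ does not charge the diagonal, and $\mathcal E_{d/2}(\sigma)<\infty$ by (2.3). For $0<\varepsilon\le1$, let $U_\varepsilon:=\{x:|x-a|\le\varepsilon\}$ and
$$L_\varepsilon:=\int\frac{\mathbf 1\{B(t)\in U_\varepsilon\}}{\mathbb P(B(t)\in U_\varepsilon)}\,\sigma(dt).$$
Then $\mathbb E[L_\varepsilon]=1$ and
$$\mathbb E[L_\varepsilon^2]=\iint\frac{\mathbb P(B(s)\in U_\varepsilon,\ B(t)\in U_\varepsilon)}{\mathbb P(B(s)\in U_\varepsilon)\,\mathbb P(B(t)\in U_\varepsilon)}\,\sigma(ds)\,\sigma(dt).$$
For $s\ne t$, the integrand is a weighted average of $K(s,x;t,y)$ over $x,y\in U_\varepsilon$. It therefore tends to $K(s,a;t,a)$ as $\varepsilon\downarrow0$, and by (2.2) it is at most a constant times $|s-t|^{-d/2}$. By Cauchy–Schwarz and dominated convergence,
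$$\mathbb P\big(B(E)\cap U_\varepsilon\ne\varnothing\big)\ge\mathbb P(L_\varepsilon>0)\ge\frac1{\mathbb E[L_\varepsilon^2]}\longrightarrow\frac1{I_a(\sigma)} .$$
As $B(E)$ is compact, the left side decreases to $\mathbb P(a\in B(E))$. Optimizing over $\sigma$ gives the lower bound. ∎

## §4. Proof of the Upper Bound: Part 1

We first prove the inequality announced in the Introduction.

**Lemma 4.1.** *Let $\mathcal G_1\subset\cdots\subset\mathcal G_m$ be $\sigma$-fields, and let $f_1,\dots,f_m$ be bounded nonnegative random variables. Then*
$$\Big\|\sum_j\mathbb E[f_j\mid\mathcal G_j]\Big\|_2\le2\,\Big\|\sum_jf_j\Big\|_2 .$$

**Proof.** Put $g_j:=\mathbb E[f_j\mid\mathcal G_j]$. For $i\le j$, the variable $g_i$ is $\mathcal G_j$-measurable, so
$$\Big\|\sum_j g_j\Big\|_2^2\le2\sum_{i\le j}\mathbb E[g_ig_j]=2\sum_{i\le j}\mathbb E[g_if_j]\le2\,\Big\|\sum_i g_i\Big\|_2\,\Big\|\sum_j f_j\Big\|_2 .\qquad∎$$

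For $S\subset Q$, let $\mathcal F(S)$ be the $\sigma$-field generated by $\{B(s):s\in S\}$. A point $t\in Q$ determines four half-planes of $Q$:
$$H_1=\{s_1\le t_1\},\quad H_2=\{s_1\ge t_1\},\quad H_3=\{s_2\le t_2\},\quad H_4=\{s_2\ge t_2\}.$$
Let $P^t_k$ denote conditional expectation given $\mathcal F(H_k)$.

**Lemma 4.2.** *If $f$ is bounded and $\mathcal F(Q)$-measurable, then almost surely*
$$P^t_4P^t_3P^t_2P^t_1f=\mathbb E[f\mid B(t)].$$

**Proof.** Let $H$ be one of the four half-planes, and let $i$ be the coordinate that it constrains. Let $\pi:Q\to H$ fix the points of $H$ and replace $s_i$ by $t_i$ at all other points. Put $\gamma(s):=1$ for $s\in H$, and $\gamma(s):=(s_i\wedge t_i)/t_i$ for $s\notin H$. If $s\notin H$ and $r\in H$, then $t_i$ lies between $s_i$ and $r_i$, so that $s_i\wedge r_i=\gamma(s)(t_i\wedge r_i)$. Consequently,
$$v(s\wedge r)=\gamma(s)\,v(\pi s\wedge r)\qquad(s\in Q,\ r\in H).$$
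Thus the Gaussian field $R(s):=B(s)-\gamma(s)B(\pi s)$ is uncorrelated with $B|_H$, and hence independent of $\mathcal F(H)$.

A bounded $\mathcal F(S)$-measurable variable is a measurable function of $B|_{\pi S}$ and $R$. Since $\pi S\subset H$, conditioning it on $\mathcal F(H)$ just integrates out $R$. The result is therefore $\mathcal F(\pi S)$-measurable.

Apply this to $H_1,\dots,H_4$ in turn, starting from $S=Q$. The set $S$ becomes $H_1$, then the vertical line through $t$, then the lower half of that line, and finally $\{t\}$. So $g:=P^t_4P^t_3P^t_2P^t_1f$ is a function of $B(t)$. Every $H_k$ contains $t$, so the tower property gives $g=\mathbb E[g\mid B(t)]=\mathbb E[f\mid B(t)]$. ∎

**Proposition 4.3.** *Let $F\subset Q$ be finite, and let $f_t$, $t\in F$, be bounded, nonnegative and $\mathcal F(Q)$-measurable. Then*
$$\Big\|\sum_{t\in F}\mathbb E[f_t\mid B(t)]\Big\|_2\le16\,\Big\|\sum_{t\in F}f_t\Big\|_2 .$$

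**Proof.** For fixed $k$, the half-planes $H_k$ belonging to the various $t\in F$ are nested. By Lemma 4.1, applying $P^t_k$ to the $t$-th term, for every $t$, at most doubles the norm of a sum of nonnegative terms. Do this for $k=1,2,3,4$ and use Lemma 4.2. ∎

## §5. Proof of the Upper Bound: Part 2

Let $\Lambda:=\{a\in B(E)\}$ and $q:=\mathbb P(\Lambda)$. We may assume that $q>0$. On $\Lambda$, let $T$ be the lexicographically smallest point of the compact set $\{t\in E:B(t)=a\}$. It is $\mathcal F(Q)$-measurable, because $\{a\in B(C)\}=\{\inf_C|B-a|=0\}\in\mathcal F(Q)$ for every compact $C\subset Q$.

Let $\sigma\in\mathcal P(E)$ be the law of $T$ given $\Lambda$. It has no atoms, since $\mathbb P(B(t)=a)=0$ for each $t\in Q$. We shall show that $I_a(\sigma)\le256/q$.

Round both coordinates of $T$ up to multiples of $1/n$, and call the result $T^n$. It takes values in a finite set $F\subset Q$. For $t\in F$, define
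$$f_t:=\mathbf 1_{\Lambda\cap\{T^n=t\}},\qquad \varphi_t(B(t)):=\mathbb E[f_t\mid B(t)],$$
where $\varphi_t\ge0$ is a Borel function. Since $\sum_tf_t=\mathbf 1_\Lambda$, Proposition 4.3 gives
$$\sum_{s\ne t}\mathbb E\big[\varphi_s(B(s))\,\varphi_t(B(t))\big]\le256\,q. \tag{5.1}$$

Let primes refer to an independent copy of $B$. By the definition of conditional expectation, $\varphi_t(y)p_t(y)\,dy=\mathbb E[f_t;\,B(t)\in dy]$. Hence, for $s\ne t$,
$$\begin{aligned}\mathbb E\big[\varphi_s(B(s))\,\varphi_t(B(t))\big]&=\iint K(s,x;t,y)\,\varphi_s(x)p_s(x)\,\varphi_t(y)p_t(y)\,dx\,dy\\&=\mathbb E\big[K\big(s,B(s);t,B'(t)\big)\,f_s\,f'_t\big].\end{aligned}$$
So (5.1) says that
$$\mathbb E\Big[K\big(T^n,B(T^n);\,T'^n,B'(T'^n)\big);\ \Lambda\cap\Lambda'\cap\{T^n\ne T'^n\}\Big]\le256\,q .$$

Now let $n\to\infty$. Almost surely on $\Lambda\cap\Lambda'$ we have $T\ne T'$, because $\sigma$ has no atoms. Then $T^n\ne T'^n$ for all large $n$, and by the continuity of $B$, $B'$ and $K$, the integrand tends to $K(T,a;T',a)$. Fatou's lemma yields
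$$q^2I_a(\sigma)=\mathbb E\big[K(T,a;T',a);\ \Lambda\cap\Lambda'\big]\le256\,q .$$
Therefore $q\le256/I_a(\sigma)\le256\,\mathcal C_a(E)$. This completes the proof of Theorem 2.2, and with it those of Theorems 2.1 and 1.1. ∎

## §6. Epilogue

**6.1.** For the $N$-parameter sheet, take $v(t)=t_1\cdots t_N$ and use $2N$ half-spaces in Lemma 4.2. The same proof gives Theorem 2.2 with $16^N$ in place of $256$, for compact $E\subset(0,\infty)^N$. If $c_1$ is the smallest coordinate of a point of $E$, then Theorem 2.1 holds with
$$A_1=c_2^{-d/2}\exp\Big(-\frac{dM^2}{2c_1^N}\Big),\qquad A_2=16^N\Big(\frac N{c_1}\Big)^{d/2}.$$
This recovers Theorems 1.1 and 1.2 of [8] for sets in the open orthant.

**6.2.** The argument also recovers the answer to Kahane's question. For $Z(t)=X(t_1)+Y(t_2)$ and compact $E\subset[0,\infty)^2$, the set $Z(E)$ has positive volume with positive probability if and only if $\operatorname{Cap}_{d/2}(E)>0$.

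To see this, project $X$ and $Y$ to the torus $\mathbb R^d/\mathbb Z^d$ and give them independent uniform starting points. Call the resulting processes $\bar X$ and $\bar Y$, and put $\bar Z(t):=\bar X(t_1)+\bar Y(t_2)$. Then $\mathbb P(0\in\bar Z(E))$ is the expected volume of the projection of $Z(E)$, and a set is null exactly when its projection is.

In Lemma 4.2, use the four $\sigma$-fields generated by all of one motion together with the past, or the future, of the other. By the Markov property, as in [10], the four conditionings amount to conditioning on $(\bar X(t_1),\bar Y(t_2))$. Since $\bar X(t_1)$ is independent of the field $\bar Z$, for functionals of $\bar Z$ this is conditioning on $\bar Z(t)$. So Proposition 4.3 holds for $\bar Z$.

The kernel is now $K(s,x;t,y)=h_u(x-y)$, where $h$ is the heat kernel of the torus and $u=|s_1-t_1|+|s_2-t_2|$. For bounded $u$ we have $h_u(0)\ge(2\pi u)^{-d/2}$ and $\sup_xh_u(x)=O(u^{-d/2})$. These bounds replace Lemma 2.3, and §3 and §5 apply unchanged.

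**6.3.** Lemma 4.2 depends on the Markov structure of the sheet. The method gives no information about fields such as fractional Brownian motion, for which even the polarity of points in the critical dimension requires different tools; see [4].

## References

[1] I. Benjamini, R. Pemantle and Y. Peres (1995). Martin capacity for Markov chains. *Ann. Probab.* **23**, 1332–1346.

[2] D. L. Burkholder, B. J. Davis and R. F. Gundy (1972). Integral inequalities for convex functions of operators on martingales. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **II**, 223–240.

[3] P. J. Fitzsimmons and T. S. Salisbury (1989). Capacity and energy for multiparameter Markov processes. *Ann. Inst. H. Poincaré Probab. Statist.* **25**, 325–350.

[4] Y. Hakiki, C. Y. Lee and Y. Xiao (2026). Polarity of points for Gaussian random fields in critical dimension. arXiv:2604.08129.

[5] F. Hirsch and S. Song (1995). Markov properties of multiparameter processes and capacities. *Probab. Theory Related Fields* **103**, 45–71.

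[6] J.-P. Kahane (1985). *Some Random Series of Functions*, second edition. Cambridge University Press.

[7] D. Khoshnevisan (1999). Brownian sheet images and Bessel–Riesz capacity. *Trans. Amer. Math. Soc.* **351**, 2607–2622. Numbering follows arXiv:math/9804061.

[8] D. Khoshnevisan and Y. Xiao (2007). Images of the Brownian sheet. *Trans. Amer. Math. Soc.* **359**, 3125–3151. Numbering follows arXiv:math/0409491.

[9] C. Y. Lee and Y. Xiao (2025). Hitting probabilities, thermal capacity, and Hausdorff dimension results for the Brownian sheet. arXiv:2501.14255.

[10] R. Lyons, Y. Peres and O. Schramm (2003). Markov chain intersections and the loop-erased walk. *Ann. Inst. H. Poincaré Probab. Statist.* **39**, 779–791.

[11] T. S. Salisbury (1996). Energy, and intersections of Markov chains. In *Random Discrete Structures*, IMA Vol. Math. Appl. **76**, Springer, 213–225.

[12] M. Yang (2014). Capacity, energy and potential theory for random fields. *Trans. Amer. Math. Soc.* **366**, 3821–3863.
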